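\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A sublinear threshold for Ramsey goodness of fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1996, Li and Rousseau proved that the fan $F_n=K_1+nK_2$ is $K_p$-good for large $n$, that is, $r(K_p,F_n)=2n(p-1)+1$. Surahmat, Baskoro and Broersma (2005) conjectured that $n\ge p$ is enough. Chung and Lin proved goodness for $n\ge 27p^2$, and asked how far their range for the generalized fan $K_1+nH$ can be extended. The best range so far, due to Zhang and Chen, is $n\ge p\cdot r(K_p,H)/|V(H)|$, which for fans is quadratic in $p$.

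We show that for every graph $H$ with an edge and every $\varepsilon>0$, the graph $K_1+nH$ is $K_p$-good whenever $n$ is large and $n\ge\varepsilon\, r(K_p,H)$. Hence the conjecture holds for all but finitely many pairs $(n,p)$, and the goodness threshold for fans is in fact $o(p)$. For each $k\ge2$, the threshold for $K_1+nK_k$ is determined up to a polylogarithmic factor. The proof combines a counting argument, resembling one of Fan and Lin for books, with a stability result obtained from the hard-core model.
\end{abstract}

\section{Introduction}

Given graphs $H_1$ and $H_2$, we write $r(H_1,H_2)$ for the least $N$ such that every $N$-vertex graph either contains $H_1$ or has a copy of $H_2$ in its complement. One of the first exact results on these numbers concerns trees.

\begin{theorem}[Chv\'atal \cite{chv}]
If $T$ is a tree on $n$ vertices, then $r(K_p,T)=(p-1)(n-1)+1$.
\end{theorem}

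By considering $p-1$ disjoint cliques of order $|V(F)|-1$, we see that every connected graph $F$ satisfies
\begin{equation}\label{lower}
r(K_p,F)\ge (p-1)(|V(F)|-1)+1.
\end{equation}
Following Burr and Erd\H{o}s \cite{be}, we call $F$ \emph{$K_p$-good} if equality holds. Large members of many sparse families are $K_p$-good \cite{nr}, and the question is then how large they need to be. For books this was studied by Fox, He and Wigderson \cite{fhw}.

The \emph{generalized fan} $K_1+nH$ consists of $n$ disjoint copies of a graph $H$ and one more vertex joined to all of them. The \emph{fan} is $F_n=K_1+nK_2$. Li and Rousseau \cite{lr} proved that $K_1+nH$ is $K_p$-good for large $n$, with a bound on $n$ of tower type. Surahmat, Baskoro and Broersma determined $r(K_4,F_n)$ for $n\ge3$ and proposed the following.

\begin{conjecture}[Surahmat, Baskoro and Broersma \cite{sbb}]\label{conj}
For all $n\ge p\ge5$, we have $r(K_p,F_n)=2n(p-1)+1$.
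\end{conjecture}

The case $p=5$ was proved by Chen and Zhang \cite{cz}, and the case $p=6$ by Kadota, Onozuka and Suzuki \cite{kos}. A polynomial bound for all $p$ was found by Chung and Lin.

\begin{theorem}[Chung and Lin \cite{cl}]
The fan $F_n$ is $K_p$-good for $n\ge27p^2$. Moreover, there is an absolute constant $c$ such that $K_1+nH$ is $K_p$-good for $n\ge cp\cdot r(K_p,H)/|V(H)|$.
\end{theorem}

They asked for an improvement of this range. Zhang and Chen \cite{zc} showed that one may take $c=1$, so that $F_n$ is $K_p$-good for $n\ge p^2/2$, and they also refined the lower order terms for fans. To our knowledge these are the best known bounds. In this paper we remove the factor $p$, and we make the constant arbitrarily small.

\begin{theorem}\label{main}
For every graph $H$ with at least one edge and every $\varepsilon>0$, there exists $n_0$ such that the following holds. If $p\ge2$ and $n\ge\max\{n_0,\varepsilon\, r(K_p,H)\}$, then
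$$r(K_p,K_1+nH)=(p-1)n|V(H)|+1.$$
\end{theorem}

Note that $n_0$ does not depend on $p$. Since $r(K_p,K_2)=p$, we obtain the following.

\begin{corollary}\label{cor1}
Conjecture \ref{conj} holds for all but finitely many pairs $(n,p)$. In particular, it holds for every sufficiently large $p$.
\end{corollary}

Let $n(p,H)$ be the least integer such that $K_1+nH$ is $K_p$-good for all $n\ge n(p,H)$. The earlier results give $n(p,K_k)=O(p^k)$ for fixed $k$. Theorem \ref{main} gives the correct exponent.

\begin{corollary}\label{cor2}
For each fixed $k\ge2$, as $p\to\infty$ we have $n(p,K_k)\ge p^{k-1}/(\ln p)^{O(1)}$ and $n(p,K_k)=o(p^{k-1})$. For fans, $n(p,K_2)=\Omega(p/\ln p)$ and $n(p,K_2)=o(p)$.
\end{corollary}

Our proof resembles in outline the scheme used by Fan and Lin \cite{fl} for books versus complete multipartite graphs, which builds on \cite{fhw}. In that scheme, a stability argument places almost all vertices in a few nearly complete parts. Each remaining vertex is then either attached to one part or counted twice, and a random choice of the spine of the book turns this dichotomy into an exact bound. We choose the centre of the fan at random instead, and for the vertices counted twice we use an argument of Fajtlowicz \cite{faj}. The new difficulty is that the number of parts may be larger than their size, so stability theorems of Tur\'an type give no information. We find the parts with the hard-core model, and we choose representatives from them using independent transversals.

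Section \ref{low} explains why goodness fails for small $n$ and deduces Corollary \ref{cor2}. Section \ref{pre} contains the lemmas on large cliques and the stability result. Theorem \ref{main} is proved in Section \ref{pf}, and Section \ref{clu} lists what remains open.

\section{Goodness fails when $n$ is small}\label{low}

Since $K_1+nK_k$ contains $K_{k+1}$, it can be $K_p$-good only if $(p-1)kn+1\ge r(K_p,K_{k+1})$. Therefore
$$n(p,K_k)\ge\frac{r(K_p,K_{k+1})-1}{k(p-1)}.$$
Kim \cite{kim} proved that $r(K_p,K_3)=\Omega(p^2/\ln p)$. The bound $r(K_p,K_{k+1})\ge p^k/(\ln p)^{O(1)}$ is due to Mattheus and Verstraete \cite{mv} for $k=3$, and to Brada\v{c} \cite{bra} for every fixed $k$. This gives the lower bounds in Corollary \ref{cor2}. The upper bounds follow from Theorem \ref{main} and the Erd\H{o}s--Szekeres bound \cite{es}
\begin{equation}\label{esz}
r(K_p,K_k)\le\binom{p+k-2}{k-1}\le p^{k-1}.
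\end{equation}

\section{Preliminaries}\label{pre}

For a vertex $v$, let $N(v)$ be its neighborhood and let $N[v]=N(v)\cup\{v\}$. For a set $X$, the sets $N(X)$ and $N[X]$ are the corresponding unions. A vertex set is \emph{$H$-free} if it spans no copy of $H$. An \emph{independent transversal} of a family of disjoint sets is an independent set consisting of one vertex from each of them.

\subsection{Independent transversals}

We use the following two theorems.

\begin{lemma}[Haxell \cite{hax}]\label{haxell}
Let $\Gamma$ be a graph of maximum degree at most $d$, where $d\ge1$. Every partition of $V(\Gamma)$ into sets of size at least $2d$ has an independent transversal.
\end{lemma}

\begin{lemma}[Anderson, Bernshteyn and Dhawan \cite{abd}]\label{abd}
For every $t$ there exists $d_0$ such that the following holds for $d\ge d_0$. Let $\Gamma$ be a $K_{1,t,t}$-free graph of maximum degree at most $d$. Suppose that $V(\Gamma)$ is partitioned into independent sets of size at least $5d/\ln d$, and that the edges between any two of these sets form a matching. Then the partition has an independent transversal.
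\end{lemma}

The next statement is the Lov\'asz local lemma \cite{as}, applied to a uniformly random choice with the weights $(2/b)^{|B|}$.

\begin{lemma}\label{lll}
Consider finitely many disjoint sets of size $b$, called cells, and a family $\mathcal B$ of nonempty subsets of their union, each meeting every cell at most once. Suppose that for each cell, the sum of $(2/b)^{|B|}$ over the sets $B\in\mathcal B$ meeting it is at most $1/2$. Then we can choose one vertex from each cell so that no member of $\mathcal B$ is chosen entirely.
\end{lemma}

\subsection{Large cliques in graphs with no generalized fan}

From now on, we fix a graph $H$ with $k$ vertices and at least one edge, and a number $D\ge2$. All constants may depend on $H$ and $D$. We assume that $n$ is sufficiently large in terms of these constants, and we put $s=kn$. Throughout this section, $G$ is a $(K_1+nH)$-free graph whose independence number $\alpha$ satisfies
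\begin{equation}\label{setting}
|V(G)|=s\alpha+1\qquad\text{and}\qquad r(K_{\alpha+1},H)\le(D-1)s.
\end{equation}
Every clique of $G$ has at most $s$ vertices. Since $H$ has an edge, we also have $\alpha<r(K_{\alpha+1},H)\le Ds$.

Call a clique \emph{large} if it has at least $(1-\frac1{10k})s$ vertices. If $Q$ is a large clique with $s-m$ vertices, then a vertex $x\notin Q$ is \emph{heavy} for $Q$ if it has at least $k(m+1)$ neighbors in $Q$.

\begin{lemma}\label{heavy}
Let $Q$ be a large clique with $s-m$ vertices and let $v\in Q$. Then $v$ has at most $m$ neighbors that are heavy for $Q$. These neighbors and $Q\setminus\{v\}$ together can be split into copies of $K_k$ and fewer than $k$ other vertices.
\end{lemma}

\begin{proof}
Take $j\le m+1$ heavy neighbors of $v$. We can greedily extend them to disjoint copies of $K_k$, each using $k-1$ vertices of $Q\setminus\{v\}$. Split the rest of $Q\setminus\{v\}$ into copies of $K_k$, leaving fewer than $k$ vertices. If $j=m+1$, then we have split a set of exactly $s$ vertices, and so $N(v)$ contains $nK_k$. This is impossible.
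\end{proof}

\begin{lemma}\label{core}
For every vertex $v$ there is a set $C(v)\subseteq N[v]$ with $v\in C(v)$ such that

(i) $|C(v)|\le s$, and $L(v):=N[v]\setminus C(v)$ is $H$-free;

(ii) every large clique containing $v$ is a subset of $C(v)$.
\end{lemma}

\begin{proof}
If $v$ lies in no large clique, let $B=\{v\}$. Otherwise fix a large clique $Q\ni v$, say with $s-m$ vertices, and let $B$ consist of $Q$ and the neighbors of $v$ that are heavy for $Q$. Let $Q'$ be any large clique containing $v$. Splitting $Q\setminus\{v\}$ and $Q'\setminus Q$ separately into copies of $K_k$ shows that $|Q\cup Q'|<s+k$. Thus $|Q\cap Q'|\ge0.8s-k\ge k(m+1)$, and so $Q'\subseteq B$.

By Lemma \ref{heavy}, all but at most $k-1$ vertices of $B\setminus\{v\}$ can be covered by disjoint copies of $H$ inside $B\setminus\{v\}$. Extend these to a maximal family of disjoint copies of $H$ in $N(v)$. This family covers at most $s-k$ vertices, and we let $C(v)$ consist of these vertices and $B$.
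\end{proof}

We fix such sets $C(v)$ and $L(v)$. By \eqref{setting}, $G$ has maximum degree at most $Ds$. Since $L(v)$ meets each clique in fewer than $k$ vertices, we also have the following fact.
\begin{equation}\label{local}
\begin{minipage}{0.85\textwidth}
If $v$ lies in a large clique $Q$ with $|Q|\ge(1-\eta)s$, then $|C(v)\setminus Q|\le\eta s$, and $v$ has at most $\eta s+k$ neighbors in any clique disjoint from $Q$.
\end{minipage}
\end{equation}
In the next lemma we pass to small random subsets of the parts, a device also used by Loh and Sudakov \cite{ls}.

\begin{lemma}\label{trans}
For every $c>0$ there exists $\eta>0$ such that the following holds. If $Q_1,\dots,Q_h$ are disjoint cliques of size at least $(1-\eta)s$, and $A_i\subseteq Q_i$ has size at least $cs$ for each $i$, then $A_1,\dots,A_h$ have an independent transversal.
\end{lemma}

\begin{proof}
We may assume that $\eta\le\min\{\frac c4,\frac1{10k}\}$, so $h\le3\alpha$. Let $\Gamma$ be the graph on $\bigcup A_i$ formed by the edges of $G$ between different sets $A_i$.

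Suppose first that $H$ contains a cycle. There are graphs of large girth in which the independence number is an arbitrarily small fraction of the order \cite{erd}. Hence $r(K_{\alpha+1},H)/\alpha\to\infty$ as $\alpha\to\infty$, and \eqref{setting} gives $\alpha=o(s)$. So $\Gamma$ has maximum degree at most $\eta s+kh\le cs/2$, and Lemma \ref{haxell} applies.

Now suppose that $H$ is a forest, and let $t=k+1$. Choose a constant $\ell$ so large that $d=\lceil40D\ell/c\rceil$ satisfies
$$d\ge d_0,\qquad \ell\ge5d/\ln d,\qquad 2(d+1)(e/10)^d\le1/4,$$
where $d_0$ is given by Lemma \ref{abd}. We call three kinds of sets \emph{bad}, and we bound the number of each kind that contain a given vertex $v$.

(a) A vertex together with two of its $\Gamma$-neighbors from the same $A_j$. By \eqref{local}, $v$ is in at most $2Ds(\eta s+k)\le4\eta Ds^2$ such sets.

(b) The vertex set of a copy of $K_{1,t,t}$ in $\Gamma$. Consider a copy containing $v$, and let $w\in A_i$ be its apex. After deleting $w$ and $v$, the copy still contains $K_{k,k}$, and hence $H$. As $L(w)$ is $H$-free, one of the remaining vertices lies in $C(w)\setminus Q_i$. Choosing $w$, then this vertex, and then the others, we see that $v$ is in at most $2\eta s(Ds)^{2t-1}$ such sets.

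(c) A vertex together with $d$ of its $\Gamma$-neighbors. The vertex $v$ is in at most $(d+1)(Ds)^d/d!$ such sets.

In each $A_i$ take $\ell$ disjoint cells of size $b=\lfloor cs/\ell\rfloor\ge cs/(2\ell)$. Let $\mathcal B$ consist of the bad sets whose vertices lie in distinct cells. For each cell, the sum in Lemma \ref{lll} is at most
$$O_{c,\ell}(\eta)+2(d+1)\frac{(4D\ell/c)^d}{d!}\le O_{c,\ell}(\eta)+2(d+1)(e/10)^d,$$
which is at most $1/2$ when $\eta$ is small. So we can choose $\ell$ vertices from each $A_i$ without choosing a bad set. The subgraph of $\Gamma$ on the chosen vertices satisfies the hypotheses of Lemma \ref{abd}.
\end{proof}

If there are nearly $\alpha$ disjoint large cliques, then most vertices of any $H$-free set are almost completely joined to one of them.

\begin{lemma}\label{loose}
For every $\gamma\in(0,1)$ there exists $\delta>0$ such that the following holds. Let $Q_1,\dots,Q_h$ be disjoint cliques of size at least $(1-\delta)s$, where $h\ge(1-\delta)\alpha$. Call a vertex $x$ \emph{loose} if $|Q_i\setminus N[x]|>\gamma s$ for every $i$. Then every $H$-free set contains at most $3D\gamma s$ loose vertices.
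\end{lemma}

\begin{proof}
We first show that an independent set $X$ of loose vertices has $|X|<\gamma\alpha$. Suppose not. For $x\in X$, put $a_i(x)=|N(x)\cap Q_i|/|Q_i|$, and let $M_i=\sum_{x\in X}a_i(x)$. Then $a_i(x)\le1-\gamma$ and $\sum_iM_i\le2D|X|$.

Given $J\subseteq X$, call the index $i$ \emph{lost} if $A:=\sum_{x\in J}a_i(x)>1-\gamma/2$. In this case
$$\sum_{x,y\in J,\ x\ne y}a_i(x)a_i(y)=\sum_{x\in J}a_i(x)\big(A-a_i(x)\big)\ge\gamma/4.$$
Let $J_j$ contain each vertex of $X$ independently with probability $2^{-j}$. By Markov's inequality, $i$ is lost for $J_j$ with probability at most $\min\{1,4^{-j}B_i^2\}$, where $B_i=2M_i/\sqrt\gamma$. Let $\mu_j$ be the expected number of lost indices. Then
$$\sum_{j\ge1}2^j\mu_j\le\sum_i\sum_{j\ge1}\min\{2^j,2^{-j}B_i^2\}\le\sum_i4B_i\le\frac{16D}{\sqrt\gamma}|X|.$$
Hence $\mu_j\le2^{-j-1}|X|$ for some $j\le q:=\lceil32D/\sqrt\gamma\rceil$. So there is $J\subseteq X$ whose size exceeds the number of lost indices by at least $2^{-q-1}\gamma\alpha$. For small $\delta$, this excess is greater than $\delta\alpha$. If $i$ is not lost, then $|Q_i\setminus N(J)|\ge\gamma s/4$. By Lemma \ref{trans}, for small $\delta$ these sets have an independent transversal. Together with $J$, it forms an independent set with more than $h+\delta\alpha\ge\alpha$ vertices, a contradiction.

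Now let $Y$ be a nonempty $H$-free set of loose vertices. Its independence number $a$ is less than $\gamma\alpha$. Trying to embed the components of $H$ one at a time, we find a component $H_0$ and an $H_0$-free set $Y'\subseteq Y$ with $|Y'|\ge|Y|-k$. The disjoint union of $\lfloor\alpha/a\rfloor\ge1/(2\gamma)$ copies of $G[Y']$ is $H$-free and has independence number at most $\alpha$. By \eqref{setting}, $|Y|\le2D\gamma s+k\le3D\gamma s$.
\end{proof}

\subsection{A stability result}

Given weights $\lambda_v\in(0,1]$, the \emph{hard-core model} is the random independent set $I$ of $G$ that takes each value with probability proportional to $\prod_{v\in I}\lambda_v$. The normalizing sum is its \emph{partition function}. Resampling this model inside a neighborhood is an idea that goes back to Shearer \cite{she}; see also \cite{djpr}. Tuning the weights to control the marginals is familiar from work of Kahn \cite{kahn}.

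\begin{lemma}\label{resample}
There is a nondecreasing function $g:(0,1]\to(0,1]$, depending only on $k$ and $D$, with the following property. Suppose that $\Pr(x\in I)\le2/s$ for all $x$. Let $v$ be a vertex, and let $\cE$ be a family of independent sets that is closed under deleting vertices of $L(v)$. If $\Pr(I\in\cE)\ge t$, then
$$\Pr\big(I\in\cE\text{ and }I\cap L(v)=\emptyset\big)\ge g(t).$$
\end{lemma}

\begin{proof}
Condition on $I'=I\setminus L(v)$. Then $I\cap L(v)$ follows the hard-core model on $U=L(v)\setminus N(I')$. Let $Z$ be the partition function of this model, let $\mu$ be its expected size, and let $W=\sum_{u\in U}\lambda_u$. We have $\E\mu\le2D$ and $\Pr(I'\in\cE)\ge t$. So with probability at least $t/2$, both $I'\in\cE$ and $\mu\le K:=4D/t$. The conditional probability that $I=I'$ is $1/Z$. It therefore suffices to bound $Z$ in terms of $K$ and $k$ when $\mu\le K$.

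By Markov's inequality, the sets of size at most $2K$ contribute at least half of $Z$, so $Z\le2(1+W)^{2K}$. On the other hand, $Z$ is the expected number of independent subsets of a random set $R\subseteq U$ that contains each $u$ independently with probability $\lambda_u$. If $W\ge8$, then $|R|\ge W/2$ with probability at least $1/2$. As $R$ is $K_k$-free, \eqref{esz} shows that it has an independent subset of size at least $|R|^{1/k}-1$. Thus $Z\ge2^{(W/2)^{1/k}-2}$. Comparing the two estimates bounds $W$, and hence $Z$.
\end{proof}

\begin{lemma}\label{stab}
For every $\delta>0$, the graph $G$ contains at least $(1-\delta)\alpha$ disjoint cliques of size at least $(1-\delta)s$.
\end{lemma}

\noindent{\bf Proof.}
We may assume that $\delta\le\frac1{10k}$. Put
$$\theta=\frac\delta9,\qquad\kappa=\frac{g(\theta/2)}2,\qquad\kappa'=\kappa^2g(g(1/2)),\qquad\xi=\frac{\theta\kappa'}{20},\qquad\rho=\frac{1+\xi}s.$$
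Let $Z(\lambda)$ be the partition function of $G$. Choose $\lambda\in(0,1]^{V(G)}$ to minimize $\ln Z(\lambda)-\rho\sum_v\ln\lambda_v$. A minimum exists because this expression tends to infinity when some weight tends to zero. Its derivative with respect to $\ln\lambda_v$ is $\Pr(v\in I)-\rho$. Hence
$$f(v):=\rho-\Pr(v\in I)\ge0,\qquad\text{and}\qquad f(v)>0\ \text{ only if }\ \lambda_v=1.$$

Call $v$ \emph{hot} if $\lambda_v\ge\kappa$, and write $X_v=|I\cap C(v)|$. For a hot vertex $v$ we have $\Pr(I\cap N[v]=\emptyset)=\Pr(v\in I)/\lambda_v\le2/(\kappa s)$. By Lemma \ref{resample}, it follows that $\Pr(X_v=0)=o(1)$ as $n\to\infty$, uniformly over hot $v$. Since $\E X_v\le\rho|C(v)|\le1+\xi$, every hot $v$ satisfies
\begin{equation}\label{hot}
|C(v)|\ge(1-\theta)s,\qquad\sum_{x\in C(v)}f(x)\le\xi+o(1),\qquad\E\big[X_v\mathbf 1_{X_v\ge2}\big]\le3\xi.
\end{equation}
The last bound uses $X_v\mathbf 1_{X_v\ge2}\le2(X_v-\mathbf 1_{X_v\ge1})$.

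Let $v$ be hot and let $A\subseteq C(v)$ with $|A|\ge\theta s$. By \eqref{hot}, with probability at least $\theta-5\xi\ge\theta/2$ the set $I\cap C(v)$ is a single vertex of $A$. So Lemma \ref{resample} gives
\begin{equation}\label{single}
\Pr\big(I\cap N[v]=\{x\}\text{ for some }x\in A\big)\ge2\kappa.
\end{equation}

\begin{claim}\label{clique}
Every vertex $u$ with $\lambda_u=1$ lies in a clique $Q(u)$ that consists of hot vertices and has size at least $(1-4\theta)s$.
\end{claim}

\begin{proof}
First, fewer than $\theta s$ vertices of $C(u)$ fail to be hot. Indeed, for such a vertex $x$, deleting $x$ from $I$ shows that
$$\Pr(I\cap N[u]=\{x\})\le\lambda_x\Pr(I\cap N[u]=\emptyset)\le\kappa\rho.$$
The sum of these probabilities is at most $\kappa\rho s<2\kappa$, and we apply \eqref{single}.

Next, suppose that $v\in C(u)$ is hot and that $A=C(v)\setminus C(u)$ has size at least $\theta s$. By \eqref{single}, with probability at least $2\kappa-o(1)\ge\kappa$ we have both $X_u\ge1$ and $I\cap N[v]=\{x\}$ for some $x\in A$. Replacing $x$ by $v$ gives an independent set that contains $v$ and at least one other vertex of $C(u)$. This operation multiplies the weight by at least $\kappa$, and each set is obtained at most $s$ times. Hence $\Pr(v\in I,\ X_u\ge2)\ge\kappa^2/s$. Summing over $v$ and using \eqref{hot}, we find that there are at most $3\xi s/\kappa^2\le\theta s$ such vertices $v$. Therefore the set
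$$Y=\{v\in C(u):\ v\text{ is hot and }|C(v)\setminus C(u)|<\theta s\}$$
has size at least $(1-3\theta)s$. Note that $u\in Y$.

Finally, let $x,y\in Y$ be distinct and nonadjacent. The probability that $I$ has two or more vertices in $C(x)\cup C(y)$ is at most $3\xi+2\theta s\rho\le1/2$. The complementary event is closed under deleting vertices. Apply Lemma \ref{resample} first to $x$ and then to $y$. With probability at least $g(g(1/2))$, the set $I\cap(N[x]\cup N[y])$ is either empty or a single vertex of $C(x)\cup C(y)$. Deleting that vertex does not decrease the weight, so
$$\Pr(x,y\in I)=\lambda_x\lambda_y\Pr\big(I\cap(N[x]\cup N[y])=\emptyset\big)\ge\frac{\kappa'}{2s+1}\ge\frac{\kappa'}{3s}.$$
By \eqref{hot}, a family of disjoint nonadjacent pairs in $Y$ has at most $9\xi s/\kappa'\le\theta s/2$ members. Deleting a maximal such family from $Y$ leaves the required clique. It contains $u$, because $u$ is adjacent to all other vertices of $Y$.
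\end{proof}

Let $\cQ$ be a maximal family of pairwise disjoint cliques of the form $Q(u)$. Suppose that $f(u)>0$, so that $\lambda_u=1$. Then $Q(u)$ meets some $Q\in\cQ$, say in a vertex $w$. Both cliques lie in $C(w)$ by Lemma \ref{core}, and so $|Q\cap Q(u)|\ge(1-8\theta)s$. The same lemma shows that $u\in C(v)$ for all $v\in Q(u)$. By \eqref{hot},
$$(1-8\theta)s\sum_uf(u)\le\sum_{Q\in\cQ}\ \sum_{v\in Q}\ \sum_{u\in C(v)}f(u)\le s|\cQ|(\xi+o(1)).$$
Since $\sum_uf(u)=\rho|V(G)|-\E|I|\ge(1+\xi)\alpha-\alpha=\xi\alpha$, we conclude that $|\cQ|\ge(1-9\theta)\alpha$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{pf}

The lower bound is \eqref{lower}. If the upper bound fails, then there is a $(K_1+nH)$-free graph with $(p-1)s+1$ vertices and independence number at most $p-1$. Take a minimal induced subgraph $G$ of it with $|V(G)|>s\alpha(G)$. Then $G$ satisfies \eqref{setting} with $D=2+1/\varepsilon$, so the lemmas of Section \ref{pre} apply.

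Let $\eta\le\frac1{100k}$ be given by Lemma \ref{trans} with $c=1/4$. Put $\sigma=\eta/4$ and $\gamma=\sigma/(5D)$. Let $\delta_1\le\sigma/(kD)$ be given by Lemma \ref{loose} for this $\gamma$, and put $\delta=\sigma\delta_1/30$. By Lemma \ref{stab}, there is a family $\cQ$ of at least $(1-\delta)\alpha$ disjoint cliques, each of size at least $(1-\delta)s$.

For an independent set $I$, let $\tau(I)$ be the number of members of $\cQ$ that it meets. Fix an independent set $I$ maximizing $2|I|+\tau(I)$. Then
\begin{equation}\label{opt}
\text{no independent set $I'$ has }|I'|>|I|\text{ and }\tau(I')\ge\tau(I)-1.
\end{equation}
By Lemma \ref{trans}, $\cQ$ has an independent transversal, so $2|I|+\tau(I)\ge3(1-\delta)\alpha$. As $|I|\le\alpha$, we obtain
$$\tau(I)\ge(1-3\delta)\alpha\qquad\text{and}\qquad|I|-\tau(I)\le3\delta\alpha.$$

A \emph{frame} is a pair $(\cS,J)$, where $J\subseteq I$ and $\cS$ is a family of disjoint cliques, called \emph{reservoirs}, such that
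\begin{itemize}
\item every reservoir has at least $(1-\eta)s$ vertices and is disjoint from $N[J]$;
\item $|\cS|+|J|=|I|$;
\item at least $\tau(I)$ members of $\cQ$ contain a reservoir or meet $J$.
\end{itemize}

\begin{claim}\label{frame}
There is a frame with $|J|\le\delta_1\alpha/2$.
\end{claim}

\begin{proof}
Start with the set $J$ of the at most $3\delta\alpha$ vertices of $I$ that lie in no member of $\cQ$. While some $Q\in\cQ$ meets $I\setminus J$ and has more than $\sigma s$ vertices in $N(J)$, add the vertex of $I\cap Q$ to $J$.

We show by induction that $|J|\le\delta_1\alpha/2$ throughout. Suppose that this held before each of the first $j$ steps. At each of these steps, the sets $L(u)$ with $u\in J$ covered at most $k|J|\le\sigma s/2$ vertices of the clique $Q$. So at least $\sigma s/2$ vertices of $Q$ were covered by the sets $C(u)$ with $u\in J$, and none of these $u$ lay in $Q$. In total over all steps, each initial vertex of $J$ covers at most $s$ vertices in this way, and each added vertex covers at most $\delta s$ by \eqref{local}. Hence $j\sigma s/2\le3\delta\alpha s+j\delta s$, which gives $j\le12\delta\alpha/\sigma$. After step $j$ we therefore have $|J|\le15\delta\alpha/\sigma=\delta_1\alpha/2$.

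When the process stops, take as reservoirs the sets $Q\setminus N(J)$, where $Q\in\cQ$ meets $I\setminus J$. Each has at least $(1-\delta-\sigma)s\ge(1-\eta)s$ vertices.
\end{proof}

Fix a frame $(\cS,J)$ with $|J|$ as small as possible. For a reservoir $S$, define
$$\varphi_S(x)=\begin{cases}1&\text{if }x\in S,\\ |N(x)\cap S|/|S|&\text{if $x$ is heavy for $S$},\\ 0&\text{otherwise},\end{cases}$$
and let $\varphi(x)=\sum_{S\in\cS}\varphi_S(x)$. If we choose $v\in S$ uniformly at random, then $\varphi_S(x)$ is the probability that $x$ is in $S$ or is a neighbor of $v$ that is heavy for $S$. By Lemma \ref{heavy} and linearity of expectation,
\begin{equation}\label{pay}
\sum_x\varphi_S(x)\le s.
\end{equation}

\begin{claim}\label{extend}
Let $X$ be a set of one or two vertices with $\varphi(x)<1/|X|$ for each $x\in X$. Then $\cS$ has an independent transversal that is disjoint from $N[X]$.
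\end{claim}

\begin{proof}
The set $X$ is disjoint from all reservoirs. A vertex outside a reservoir $S$ that is not heavy for $S$ has fewer than $k(\eta s+1)\le s/50$ neighbors in $S$. So each $x\in X$ has fewer than $|S|/|X|$ neighbors in $S$, and $A_S=S\setminus N(X)$ is nonempty.

Since $\sum_{x\in X}\varphi(x)<1$, at most one reservoir $S_0$ has $\sum_{x\in X}\varphi_{S_0}(x)>1/2$. Every other reservoir satisfies $|A_S|\ge|S|/2-s/25\ge0.45s$. If $S_0$ exists, choose a vertex of $A_{S_0}$ and delete its neighbors from the other sets $A_S$. By \eqref{local}, each of them keeps at least $s/4$ vertices. Now apply Lemma \ref{trans}.
\end{proof}

For $u\in J$, let
$$P_u=\{x:\ \varphi(x)<1/2\ \text{ and }\ N[x]\cap J=\{u\}\}.$$
Note that $u\in P_u$, because $\varphi(u)=0$.

\begin{claim}\label{private}
(i) Every vertex $x$ with $\varphi(x)<1$ lies in $N[J]$.

(ii) For every $u\in J$, the set $P_u$ is a clique and $|P_u|<(1-2\sigma)s$.
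\end{claim}

\begin{proof}
(i) Otherwise take the transversal $T$ given by Claim \ref{extend} for $X=\{x\}$. Then $T\cup J\cup\{x\}$ is an independent set of size $|I|+1$ that meets at least $\tau(I)$ members of $\cQ$, contrary to \eqref{opt}.

(ii) Suppose that $x,y\in P_u$ are distinct and nonadjacent, and take $T$ for $X=\{x,y\}$. Then $T\cup(J\setminus\{u\})\cup\{x,y\}$ is an independent set of size $|I|+1$ that meets at least $\tau(I)-1$ members of $\cQ$. This again contradicts \eqref{opt}, so $P_u$ is a clique.

Suppose now that $|P_u|\ge(1-2\sigma)s$. If $u$ lies in no member of $\cQ$, let $S=P_u$. If $u\in Q\in\cQ$, let $S=P_u\cap Q$. In the second case both $P_u$ and $Q$ lie in $C(u)$, so in either case $|S|\ge(1-2\sigma-\delta)s\ge(1-\eta)s$. The clique $S$ is disjoint from all reservoirs and from $N[J\setminus\{u\}]$. Hence $(\cS\cup\{S\},J\setminus\{u\})$ is a frame, contradicting the minimality of $|J|$.
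\end{proof}

Let $\psi(x)=\max\{0,1-\varphi(x)\}$ be the part of $x$ that the reservoirs do not account for.

\begin{claim}\label{rest}
For every $u\in J$, we have $\sum_{x\in L(u)}\psi(x)\le\sigma s$.
\end{claim}

\begin{proof}
Let $\cQ'$ consist of the members of $\cQ$ that contain a reservoir. Then $|\cQ'|\ge\tau(I)-|J|\ge(1-\delta_1)\alpha$. By Lemma \ref{loose} applied to $\cQ'$, the set $L(u)$ has at most $3D\gamma s$ loose vertices. Any other vertex $x\in L(u)$ satisfies $|S\setminus N[x]|\le\gamma s$ for some reservoir $S$. Then $x$ is in $S$ or is heavy for $S$, and $\psi(x)\le2\gamma$. As $|L(u)|\le Ds$, the sum is at most $5D\gamma s=\sigma s$.
\end{proof}

It remains to count the vertices of $G$. Suppose that $\psi(x)>0$. By Claim \ref{private} (i), either $x$ belongs to some $P_u$, or $x$ has a neighbor in $J$ and $\psi(x)\le1/2$, or $x$ has at least two neighbors in $J$. In each case
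$$\psi(x)\le\sum_{u\in J\cap N[x]}\Big(\min\{\psi(x),\tfrac12\}+\tfrac12\mathbf 1_{x\in P_u}\Big).$$
Summing over $x$ and using Claims \ref{private} (ii) and \ref{rest}, we obtain
$$\sum_x\psi(x)\le\sum_{u\in J}\Big(\frac{|C(u)|}2+\sigma s+\frac{|P_u|}2\Big)\le s|J|.$$
Together with \eqref{pay}, this gives
$$|V(G)|\le\sum_x\varphi(x)+\sum_x\psi(x)\le s|\cS|+s|J|=s|I|\le s\alpha.$$
This contradicts \eqref{setting}, and Theorem \ref{main} follows. \hfill$\Box$

\section{Concluding remarks}\label{clu}

Corollary \ref{cor1} leaves finitely many cases of Conjecture \ref{conj} undecided. Our $n_0$ is far too large for them to be checked directly, and a proof for every $p$ would need a different treatment of cliques of intermediate size.

For fans, the bounds in Corollary \ref{cor2} differ by less than a logarithmic factor. We believe that triangle-free graphs are the only obstruction to goodness, up to a constant factor.

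\begin{conjecture}
We have $n(p,K_2)=\Theta(p/\ln p)$.
\end{conjecture}

Our argument uses the boundedness of $D$ in an essential way. Each application of Lemma \ref{resample} loses a factor that depends on $D$, and Lemma \ref{trans} requires $\eta$ to be very small in terms of $D$. To prove the conjecture along these lines, one would need versions of both lemmas that allow $D$ to be a small multiple of $\ln n$.

\end{document}
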